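# Perfect Space-Time Block Codes: Larger Minimum Determinants and the Optimality of the Golden Code

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Golden code is the unique best $2\times2$ complex-linear code with QAM symbols and cubic shaping, without assuming any algebraic structure. We also find the optimum for HEX symbols. For 3 (QAM), 5, 6 and 7 antennas, we construct perfect codes whose minimum determinants exceed those of the earlier constructions. For every number $n$ of antennas, we obtain a coding gain of at least $n^{-2-o(1)}$. When the prime factors of $n$ are bounded, we reach the optimal order $1/n$.

## I. Introduction

On a coherent multiple-antenna channel, the coding gain of a space-time code is governed by its minimum determinant [2]. Linear dispersion codes [3] built from division algebras [4] can keep this determinant away from zero for all constellation sizes. The Golden code [5] does so with cubic shaping.

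Oggier, Rekaya, Belfiore and Viterbo [1] called such codes *perfect* and constructed them for 2, 3, 4 and 6 antennas. The first three minimum determinants are $1/5$, $1/49$ and $1/1125$. The fourth was placed between $2^{-6}7^{-5}$ and $2^{-6}7^{-4}$. Their method uses a root of unity as non-norm element, which confines it to these dimensions [6]. Elia, Sethuraman and Kumar [7] reached every dimension with a non-integral element, at the cost of an exponential factor in the determinant.

Denser lattices [8] and larger minimum determinants [9], [10] have since been obtained by giving up the unitary generator matrix. The optimality results of [11], [12] compare codes inside a prescribed algebraic family.

This paper keeps the unitary generator matrix and makes three contributions:

- It improves the minimum determinant in several small dimensions, including the $6\times6$ case of [1]. The layers are allowed to be different ideals, or not to be ideals at all.
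- It gives a lower bound in every dimension that does not depend on the least prime congruent to 1 modulo $n$, as the construction of [7] does.
- It determines the best possible $2\times2$ codes.

Section II states the results and Section III collects the algebraic tools. Sections IV, V and VI contain the constructions. Section VII proves optimality for two antennas.

## II. Problem statement

Let $R=\mathbb Z[i]$ for QAM symbols and $R=\mathbb Z[j]$, $j=e^{2\pi i/3}$, for HEX symbols. Let $F$ be the field of fractions of $R$. A full-rate code is a lattice
$$\mathcal C=\Big\{\sum_{k=1}^{n^2}u_kB_k \;:\; u_k\in R\Big\}\subset M_n(\mathbb C),\qquad \delta(\mathcal C)=\inf_{0\ne X\in\mathcal C}|\det X|^2 .$$
Its coding gain is $\delta(\mathcal C)^{1/n}$.

**Definition 1.** The code is *shaped* if the $B_k$ are orthonormal for the Frobenius inner product. It is *layered* if each $B_k$ is supported on one cyclic diagonal. It is *perfect* if it is shaped and layered and $\delta(\mathcal C)>0$.

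This is the notion of [1]: each layer is encoded by a unitary matrix, so all entries have the same average energy. The matrix may depend on the layer. The arithmetic-geometric mean inequality, applied to the singular values of $B_1$, shows that every shaped code satisfies
$$\delta(\mathcal C)^{1/n}\le 1/n. \tag{1}$$

**Example 1.** Put $\psi(u,v)=u^2+uv-v^2$. In its standard orthonormal basis, the Golden code $\mathcal G$ has [1, Example 1]
$$\det X=\frac{\psi(u_1,u_2)-i\,\psi(u_3,u_4)}{2-i},\qquad \delta(\mathcal G)=\frac15 .$$

**Theorem 1.** There are perfect codes with the following parameters.

| $n$ | symbols | $\delta$ is at least | earlier construction |
|---|---|---|---|
| 3 | QAM | $13^{-2}$ | at most $35^{-2}$ [7] |
| 5 | QAM | $41^{-4}$ | at most $55^{-4}$ [7] |
| 5 | HEX | $31^{-4}$ | at most $77^{-4}$ [7] |
| 6 | HEX | $7^{-7}=1/823543$ | exactly $2^{-6}7^{-5}=1/1075648$ [1] |
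| 7 | HEX | $43^{-6}$ | at most $203^{-6}$ [7] |

The last column is established in Remark 1 and Proposition 3.

**Theorem 2.** For both alphabets and every $n\ge2$, there is a perfect $n\times n$ code $\mathcal C_n$ with the following properties.

(a) For every $\varepsilon>0$, $\delta(\mathcal C_n)^{1/n}\ge c_\varepsilon\, n^{-2-\varepsilon}$, where $c_\varepsilon>0$ is independent of $n$.

(b) If the prime factors of $n$ lie in a finite set $\Sigma$, then $\delta(\mathcal C_n)^{1/n}\ge c_\Sigma/n$, where $c_\Sigma>0$ depends only on $\Sigma$.

By (1), the order in (b) is optimal. It was obtained in [7] for $\Sigma=\{2\}$ and QAM symbols.

**Theorem 3.** Let $\mathcal C$ be any shaped $2\times2$ code, layered or not.

(a) For QAM symbols, $\delta(\mathcal C)\le1/5$. Equality holds if and only if $\mathcal C=U\mathcal GV$ or $\mathcal C=U\mathcal G^TV$ with $U,V$ unitary.

(b) For HEX symbols, $\delta(\mathcal C)\le1/7$, and a perfect code attains this value.

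## III. Cyclic algebras and determinant bounds

A subscript $P$ denotes completion at a prime $P$ of $R$, and $v_P$ is the valuation. We write $N(P)=|R/P|$, and $\mathrm{Nrd}$ for the reduced norm.

### A. Layered codes

Let $K\subset\mathbb C$ be abelian over $\mathbb Q$ and cyclic of degree $n$ over $F$, with generator $\sigma$. For $\gamma\in F$ with $|\gamma|=1$, put
$$\mathcal A=\bigoplus_{k=0}^{n-1}Ke^k,\qquad ex=\sigma(x)e,\qquad e^n=\gamma .$$
This is a division algebra if none of $\gamma,\dots,\gamma^{n-1}$ is a norm from $K$.

Let $\rho(\sum x_ke^k)$ be the matrix whose entry in position $(r,\,r+k \bmod n)$ is $\sigma^r(x_k)$, multiplied by $\gamma$ if $r+k\ge n$. Then $\rho$ is an embedding and $\det\rho=\mathrm{Nrd}$.

Let $L=\bigoplus L_ke^k$ and $\beta=\mathrm{diag}(\beta_r)$. Suppose each lattice $L_k\subset K$ has a basis $(\nu_l)$ for which $(\beta_r\sigma^r(\nu_l))_{r,l}$ is unitary. Then the code $\beta\rho(L)$ is shaped and layered.

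### B. The minimum determinant

**Definition 2.** Let $\mathcal C=\beta\rho(L)$, where $L$ is a lattice in a central division algebra $\mathcal A$ over $F$, and let $c\in F^*$. Suppose that for every $P$ there are an order $\Lambda_P$ and an element $a_P\in\mathcal A_P^*$ with
$$L_P\subset a_P\Lambda_P,\qquad v_P(\mathrm{Nrd}\,a_P)=v_P(c).$$
Then we say that $\mathcal C$ has *floor* $|c\det\beta|^2$.

**Lemma 1.** Let $\mathcal C$ have floor $\delta_0=|c\det\beta|^2$.

(i) $\delta(\mathcal C)\ge\delta_0$.

(ii) If $c\in\mathrm{Nrd}(L_P)$ for every $P$, then $\delta(\mathcal C)=\delta_0$.

(iii) If perfect codes of coprime sizes $n_1,n_2$ have floors $\delta_1,\delta_2$, then their Kronecker product, with rows and columns reordered, is a perfect code with floor $\delta_1^{n_2}\delta_2^{n_1}$.

*Proof.* (i) Reduced norms are integral on orders. Hence nonzero elements of $L$ have reduced norms in $cR\setminus\{0\}$.

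(ii) Since $F$ is totally complex, $c=\mathrm{Nrd}\,x$ for some $x\in\mathcal A$ (Hasse–Schilling). The sets $x^{-1}L_P\cap SL_1(\mathcal A_P)$ are open and nonempty. For almost all $P$ they are the norm-one groups of a fixed order. Strong approximation for $SL_1(\mathcal A)$ [15, Ch. 7] gives a global element $g$ in all of them. Then $xg\in L$ has reduced norm $c$.

(iii) A tensor product of central division algebras of coprime degrees is a division algebra. Take the tensor products of the $a_P$ and of the $\Lambda_P$, and use $\det(X\otimes Y)=(\det X)^{n_2}(\det Y)^{n_1}$. Orthonormality is preserved. The isomorphism $\mathbb Z/n_1\times\mathbb Z/n_2\cong\mathbb Z/n_1n_2$ sends products of layers to layers. ∎

Kronecker products of layer matrices appear in [7], [19], and tensor products of cyclic algebras in [10]. To check the hypothesis of (ii), we use that the norm of a finite étale $R_P$-algebra maps units onto units. This applies to $\mathcal O_{K,P}$ if $P$ is unramified in $K$, and to $R_P[e]$ if $n\gamma$ is a unit at $P$.

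### C. Using an inert prime

The next lemma is the device of [7].

**Lemma 2.** Let $q=\varpi\bar\varpi$ be a prime that splits in $F$, with $\varpi$ inert in $K$, and let $\gamma=\varpi/\bar\varpi$. Then $\mathcal A$ is a division algebra. If every $L_k\subset\mathcal O_K$, the code has floor $|\det\beta|^2q^{1-n}$.

*Proof.* At $\varpi$, norms have valuation divisible by $n$, while $\gamma$ has valuation 1. The lattice $\bigoplus\mathcal O_Ke^k$ is an order at every $P\ne(\bar\varpi)$. At $\bar\varpi$ it is $e^{n-1}$ times the order $\bigoplus\mathcal O_{K,P}e^{-k}$. Since $\mathrm{Nrd}\,e=\pm\gamma$, we can take $c=\bar\varpi^{1-n}$. ∎

**Remark 1.** For an odd prime $n$, the codes of [7] use a field of prime conductor $p\equiv1\pmod n$, with $\beta=I$. Every layer is the square root of the inverse different. This ideal is locally principal, so the same proof gives the floor $(pq)^{1-n}$. By Lemma 1(ii), applied with $R_P[e]$ above $p$ and $\mathcal O_{K,P}$ elsewhere, this is the exact minimum determinant. For $n=3,5,7$ we have $p\ge7,11,29$ respectively. Also $q\ge5$ for QAM and $q\ge7$ for HEX. This gives the entries attributed to [7] in Theorem 1.

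## IV. $3\times3$, $5\times5$ and $7\times7$ constructions

We remove the factor $q^{1-n}$ by forming $\gamma$ from the ramified prime and changing the ideal from layer to layer. The data are as follows, with $p=\varpi\bar\varpi$ and $t=\varpi+\bar\varpi$.

| $n$ | $F$ | $p$ | $\varpi$ | $t^{(p-1)/n}\bmod p$ |
|---|---|---|---|---|
| 3 | $\mathbb Q(i)$ | 13 | $3+2i$ | 9 |
| 5 | $\mathbb Q(i)$ | 41 | $5+4i$ | 16 |
| 5 | $\mathbb Q(j)$ | 31 | $2+3\sqrt{-3}$ | 4 |
| 7 | $\mathbb Q(j)$ | 43 | $4+3\sqrt{-3}$ | 16 |

Let $K$ be the compositum of $F$ with the subfield of degree $n$ of $\mathbb Q(\zeta_p)$. Then $\varpi\mathcal O_K=\mathfrak p^n$, and the different of $K/F$ is $(\mathfrak p\bar{\mathfrak p})^{n-1}$. Put
$$\gamma=\varpi/\bar\varpi,\qquad L_k=\mathfrak p^{-k}\,\bar{\mathfrak p}^{\,k+1-n}\quad(0\le k<n),\qquad\beta=I .$$

### A. The lattices

**Proposition 1.** Each $L_k$ has an orthonormal basis for $h(x,y)=\mathrm{Tr}_{K/F}(x\bar y)$.

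*Proof.* The product $L_k\bar L_k$ is the inverse different, so $L_k$ is a unimodular Hermitian lattice. It is stable under the isometry $\sigma$.

We first find $\nu\in L_k$ with $h(\nu,\nu)=1$. Over $\mathbb Z[i]$, the form $\mathrm{Re}\,h$ makes $L_k$ a unimodular $\mathbb Z$-lattice of dimension 6 or 10. It is therefore $\mathbb Z^6$, $\mathbb Z^{10}$ or $E_8\oplus\mathbb Z^2$ [16, Ch. 16]. Over $\mathbb Z[j]$, the indecomposable unimodular lattices of rank at most 7 have rank 1 or 6 [17]. So $\nu$ exists in all four cases.

For $0<a<n$, the element $h(\sigma^a\nu,\nu)\in R$ has modulus at most 1. If it is nonzero, then $\sigma^a\nu=u\nu$ for a unit $u$ with $u^n=1$. As $n$ is coprime to $|R^*|$, we get $u=1$. Since $n$ is prime, $\nu\in F$, and so $n|\nu|^2=1$. This is impossible, because $\nu$ is integral at the primes above $n$.

The $n$ conjugates of $\nu$ are thus orthonormal. They span a unimodular sublattice of full rank, which must be $L_k$. ∎

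### B. The norm condition

The prime $p$ is a norm from $K$ to $F$, being the norm of $1-\zeta_p$ from $F(\zeta_p)$. If $\gamma=p/\bar\varpi^2$ were a norm, so would be $\bar\varpi^2$. As $\varpi$ is totally ramified, $\bar\varpi^2\equiv t^2$ would then be an $n$th power modulo $\varpi$. Since $n$ is odd, this contradicts the last column of the table. Since $n$ is prime, $\mathcal A$ is a division algebra.

### C. The minimum determinant

The ideal $\mathfrak j=\mathfrak p^{-1}\bar{\mathfrak p}$ is stable under $\sigma$ and satisfies $\mathfrak j^n\gamma=\mathcal O_K$. Hence $\Lambda=\bigoplus\mathfrak j^ke^k$ is an order, and $L=L_0\Lambda$. Let $a_P$ be a local generator of $L_0=\bar{\mathfrak p}^{1-n}$, and let $c=\bar\varpi^{1-n}$. The code has floor $p^{1-n}$. This proves Theorem 1 for $n=3,5,7$.

## V. $6\times6$ construction

Throughout this section $F=\mathbb Q(j)$ and $\varpi=2+\sqrt{-3}$, so that $|\varpi|^2=7$.

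### A. A $2\times2$ code

**Proposition 2.** There is a perfect $2\times2$ HEX code with floor $1/7$.

*Proof.* Take $K=F(\sqrt{-7})$, $\gamma=-1$, $\beta=I$, and
$$\nu=\tfrac12\big(1+\sqrt{-7}/\varpi\big),\qquad L_0=L_1=R\nu+R\sigma(\nu).$$
The layer matrix $\begin{pmatrix}\nu&\sigma\nu\\ \sigma\nu&\nu\end{pmatrix}$ is circulant with eigenvalues $1$ and $\sqrt{-7}/\varpi$, so it is unitary.

The prime $\varpi$ ramifies in $K$, and $-1$ is not a square modulo 7. So $\gamma$ is not a norm.

The element $\alpha=\varpi\nu$ is a root of $X^2-\varpi X+\varpi$. Hence $\alpha$ and $\sigma\alpha$ both generate the prime above $\varpi$, and $\nu=1/\sigma\alpha$, $\sigma\nu=1/\alpha$. Thus $L\subset\alpha^{-1}(\mathcal O_K\oplus\mathcal O_Ke)$, and we take $c=1/\varpi$. ∎

### B. The product code

The $3\times3$ code of [1] is $7^{-1/2}\rho(\alpha'\Lambda)$, where $\Lambda$ is an order and $|\mathrm{Nrd}\,\alpha'|^2=7$. So it has floor $1/49$. By Lemma 1(iii), its Kronecker product with the code of Proposition 2 is perfect, with floor
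$$7^{-3}\cdot49^{-2}=7^{-7}.$$

### C. Comparison with the earlier code

The value $7^{-7}$ lies inside the interval left open in [1], so we compute the earlier minimum exactly.

**Proposition 3.** The $6\times6$ code of [1] has $\delta=2^{-6}7^{-5}$.

*Proof.* That code has $K=F(2\cos\frac\pi{14})$, $\gamma=-j$ and $\beta=14^{-1/2}I$. Every layer is a prime ideal $\mathcal I$ of norm 7. Its floor is $7/14^6=2^{-6}7^{-5}$, where $c$ generates $N_{K/F}(\mathcal I)$. We check the hypothesis of Lemma 1(ii).

For $P\nmid14$, use $\mathcal O_{K,P}$. For $P\mid7$, use $aR_P[e]$, where $a$ generates $\mathcal I$ locally.

For $P=(2)$, the lattice $L_P$ is the order $\bigoplus\mathcal O_{K,P}e^k$. Locally, $K$ is the compositum of an unramified extension with $F_P(\sqrt7)=F_P(i)$. The norms of its units therefore form the index-two subgroup
$$\{u\in R_P^*: N_{F_P/\mathbb Q_2}(u)\equiv1 \bmod 4\}.$$
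The element $y=(1+\sqrt7)e^3$ satisfies $y^2=6j$, so $\mathrm{Nrd}(1+y)=(1-6j)^3$. As $|1-6j|^2=43\equiv3\pmod4$, this unit lies outside the subgroup. Hence $\mathrm{Nrd}(L_P)$ contains all units, including $c$. ∎

This completes the proof of Theorem 1.

## VI. Any number of antennas

First let $n=\ell^a$ be a prime power. Let $K^+$ be the real cyclic field of degree $n$ inside $\mathbb Q(\zeta_{\ell^{a+1}})$ for odd $\ell$, and inside $\mathbb Q(\zeta_{4n})$ for $\ell=2$. Put $K=FK^+$.

### A. The lattices

**Proposition 4.** There is a constant $C_\ell$, independent of $a$, with the following property. For some $\nu_1,\dots,\nu_n\in\mathcal O_K$ and some diagonal $\beta$, the matrix $(\beta_r\sigma^r\nu_l)$ is unitary and
$$|\det\beta|^2\ge\big(n\min(n,C_\ell)\big)^{-n}.$$

*Proof.* For $\ell=2$ we use the classical cosine matrix (compare [19]). Put $\phi_r=(2r+1)\pi/(4n)$. The matrix $\big(\sqrt{2/n}\,\cos((2l+1)\phi_r)\big)_{0\le r,l<n}$ is orthogonal. The numbers $\theta_r=2\cos2\phi_r$ are the conjugates of an integer generating $K^+$, and $\cos((2l+1)\phi_r)/\cos\phi_r$ is an integer polynomial in $\theta_r$. After reordering the rows, take $\beta_r=\sqrt{2/n}\cos\phi_r$. Then
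$$|\det\beta|^2=(2n)^{-n}\prod_r(2+\theta_r)\ge(2n)^{-n},$$
so $C_2=2$ works.

For odd $\ell$, put $\langle x,y\rangle=n^{-1}\mathrm{Tr}_{K/F}(x\bar y)$. Call $n$ elements of $\mathcal O_K$ a *$C$-frame* if their Gram matrix is $C$ times the identity. A $C$-frame gives $\beta=(nC)^{-1/2}I$. We construct an $n$-frame, and also a $C$-frame with $C$ bounded independently of $a$. The case $a=1$ goes back to Erez [18].

For $1\le k\le a$, let $\zeta$ have order $\ell^{k+1}$. For $s\equiv1\pmod\ell$, put $\eta_s=\sum_t\zeta^{st}$, where $t$ runs over the solutions of $t^{\ell-1}\equiv1\pmod{\ell^{k+1}}$. The mean of the conjugates of $\zeta^u$ is $1$ if $\ell^{k+1}\mid u$, is $-1/(\ell-1)$ if $\ell^k$ exactly divides $u$, and is $0$ otherwise. Therefore
$$\langle\eta_s,\eta_{s'}\rangle=\begin{cases}\ell-1&\text{if }s\equiv s'\pmod{\ell^{k+1}},\\-1&\text{if }s\equiv s'\pmod{\ell^k}\text{ only},\\0&\text{otherwise.}\end{cases}$$
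So the periods of level $k$ form $\ell^{k-1}$ mutually orthogonal *blocks* of $\ell$ vectors each. Each block has sum zero. Hence these periods are orthogonal to the subfield of $K^+$ of degree $\ell^{k-1}$.

Index a block as $(\eta_{(u)})_{u\in\mathbb Z/\ell}$, and define $g\eta_{(u)}=\sum_v\left(\frac v\ell\right)\eta_{(u+v)}$. The eigenvalues of $g$ on the span of the block are quadratic Gauss sums. So $g$ multiplies inner products by $\ell$.

*An $n$-frame.* Start with the element $1$. Given an $\ell^{k-1}$-frame of the subfield of degree $\ell^{k-1}$, pair each of its vectors $x$ with a block of level $k$. The vectors $x+g^{k-1}\eta_{(u)}$ form an $\ell^k$-frame of the next subfield. Continue until $k=a$.

*A bounded frame.* Positive definite Hermitian forms over $F$ are classified by rank and by determinant modulo norms [22, Ch. 10]. The span of any two blocks has square determinant, so it has an orthonormal basis over $F$. Clear denominators by an integer $b$ that depends only on $\ell$ and $F$.

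Now group the blocks of all levels in pairs. If none is left over, adjoining the element $b$ gives a $b^2$-frame. If one is left over, apply $g$ to the paired blocks and adjoin the vectors $b(1+\eta_{(u)})$ from the remaining block. This gives an $\ell b^2$-frame. Take $C_\ell=\ell b^2$. ∎

### B. The norm condition

For $\ell=2$, let $q_2=5$ for QAM and $q_2=13$ for HEX. For odd $\ell$, let $q_\ell\ne\ell$ be the least prime that splits in $F$ and satisfies $q_\ell^{\ell-1}\not\equiv1\pmod{\ell^2}$. It exists by Dirichlet's theorem. In all cases $q_\ell$ is inert in $K^+$ for every $a$, so Lemma 2 applies.

**Lemma 3.** For all large $\ell$, we have $q_\ell\le(\log\ell)^3$.

*Proof.* We adapt a counting argument of Lenstra [20]. Put $y=(\log\ell)^3$ and $k=\lfloor2\log\ell/\log y\rfloor$. There are $s\sim y/(2\log y)$ split primes up to $y$.

If $q_\ell>y$, every product of $k$ of them is a solution of $x^{\ell-1}\equiv1\pmod{\ell^2}$ in $[1,\ell^2]$. There are only $\ell-1$ such solutions. But there are at least $\binom sk\ge(s/k)^k=\ell^{4/3-o(1)}$ such products. ∎

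### C. The minimum determinant

Use the lattice of Proposition 4 on every layer and apply Lemma 2. For general $n$, take the Kronecker product over the prime powers exactly dividing $n$. By Lemma 1,
$$\delta(\mathcal C_n)^{1/n}\ \ge\ \frac1n\prod_{\ell^a\|n}\frac1{q_\ell\,\min(\ell^a,C_\ell)} .$$
Theorem 2(b) follows at once. For Theorem 2(a), note that $\prod\ell^a=n$, and that $\prod_{\ell\mid n}q_\ell=O_\varepsilon(n^\varepsilon)$ by Lemma 3.

## VII. Optimality for two antennas

Put $w=5$, $\kappa=1/\sqrt2$ for QAM, and $w=7$, $\kappa=1/\sqrt3$ for HEX. Every complex number is within $\kappa$ of $R$. Throughout this section, $\mathcal C$ is a shaped $2\times2$ code with $\delta(\mathcal C)\ge1/w$.

### A. The determinant is an integral form

In the basis of matrix units, the determinant has a signed permutation matrix as its Gram matrix. Hence $\det\sum u_kB_k=\frac12u^TSu$ with $S$ symmetric and unitary.

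We use the following case of a theorem of Borel and Prasad [13]. A nondegenerate complex quadratic form in at least three variables, if it is not proportional to a form over $F$, takes arbitrarily small nonzero values on $R$-points. (See [14] for a related dichotomy for real determinants.) It follows that
$$\det\textstyle\sum u_kB_k=\lambda Q(u),\qquad Q(u)=\tfrac12u^TGu,$$
where the coefficients of $Q$ lie in $R$ and have no common factor. The form $Q$ is anisotropic over $F$. Put $m=|\lambda|^{-2}$ and $\mu=\min_{u\ne0}|Q(u)|^2$. Then
$$G\bar G=mI,\qquad m\in\mathbb Z,\qquad\delta(\mathcal C)=\mu/m .$$
The antilinear map $Jx=\bar G\bar x$ exchanges the completions at $P$ and $\bar P$. It satisfies
$$J^2=m,\qquad Q(Jx)=m\,\overline{Q(x)}. \tag{2}$$
The main task is to prove that $\mu=1$. Write $\mathcal V_P=Q(R_P^4)$.

**Lemma 4.** A nonzero $c\in R$ that lies in every $\mathcal V_P$ is a value of $Q$ on $R^4$.

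*Proof.* By the Hasse–Minkowski theorem, $c=Q(x)$ with $x\in F^4$. At each of the finitely many $P$ where $x$ is not integral, Witt's theorem gives a rotation taking $x$ into $R_P^4$. We may choose it with trivial spinor norm, since the spinor norm of the ternary space $x^\perp$ is surjective. Strong approximation for the spinor kernel then gives a rotation over $F$ taking $x$ into $R^4$ [21, §§91, 104]. ∎

### B. Local values

Let $r_P$ be the least $r\ge0$ such that $\mathcal V_P\supset a+P^rR_P$ for some unit $a$. The set $\mathcal V_P$ contains a unit and is stable under multiplication by squares. Hence
$$r_P\le1\quad\text{for }P\nmid2. \tag{3}$$

**Lemma 5.** For every $P$, we have $r_P+r_{\bar P}\le v_P(m)$. If $Q$ is anisotropic at $P$, then $k=v_P(m)\ge1$ and $\mathcal V_P\supset P^{k-1}R_P$.

*Proof.* Let $\varpi$ generate $P$.

*Isotropic case.* Take a primitive zero $y\in R_P^4$, and write $Gy=\varpi^ry'$ with $y'$ primitive. We claim that $r_P\le r$. Since
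$$Q(x+ty)=Q(x)+t\,\varpi^r\,x^Ty',$$
the set $\mathcal V_P$ contains $Q(x)+P^rR_P$ whenever $x^Ty'$ is a unit. This proves the claim if $r=0$, or if $Q(x)$ is a unit for one such $x$.

Otherwise, fix such an $x$ and take $x_1$ with $Q(x_1)$ a unit. Then $x_1^Ty'\equiv0$, so $Q(x)\equiv Q(x+x_1)\equiv0\pmod P$. Hence $x^TGx_1$ is a unit. Hensel's lemma lifts $x$ to a zero $y_1$ with $Gy_1$ primitive. The case $r=0$ now gives $r_P=0$, and the claim holds.

By (2), $\bar y'=\bar\varpi^{-r}Jy$ is a primitive zero at $\bar P$, and $G\bar y'=m\bar\varpi^{-r}\bar y$. The claim, applied at $\bar P$, gives $r_{\bar P}\le v_P(m)-r$.

*Anisotropic case.* The space $(F_P^4,Q)$ is isometric to the quaternion division algebra over $F_P$ with its reduced norm [21, §63]. Let $\mathcal O$ be the maximal order and $\Pi$ a prime element. Then $\Pi^t\mathcal O=\{x:v_P(Q(x))\ge t\}$, and its dual lattice is $\Pi^{-t-1}\mathcal O$.

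The dual of $R_P^4$ is $G^{-1}R_P^4=m^{-1}J(R_{\bar P}^4)$. By (2), it lies in $\Pi^{-k}\mathcal O$. Taking duals,
$$\Pi^{k-1}\mathcal O\subset R_P^4\subset\mathcal O .$$
Thus $k\ge1$ and $\mathcal V_P\supset P^{k-1}R_P$. In particular, $r_P=0$ if $k=1$.

If $k\ge2$, put $s=\lfloor k/2\rfloor$ and take $x\in R_P^4$ with $Q(x)$ a unit. Then $x(1+P^s\mathcal O)\subset R_P^4$. Norms from an unramified quadratic subfield show that $\mathcal V_P\supset Q(x)(1+P^sR_P)$. So $r_P\le\lfloor k/2\rfloor$ in all cases. The same holds at $\bar P$, where $Q$ is anisotropic by (2). ∎

Put $M=\prod P^{r_P}$, and let $M_p$ be its part above the rational prime $p$. Lemma 5 gives
$$N(M_p)\le p^{v_p(m)},\qquad N(M_p)\le p^{v_p(m)-1}\ \text{ if $p$ is inert and $v_p(m)$ is odd.} \tag{4}$$
By the Chinese remainder theorem, some coset $c_0+M$, with $c_0$ coprime to $M$, lies in every $\mathcal V_P$. If $M=R$, Lemma 4 gives $\mu=1$. Otherwise the coset avoids $0$, and Lemma 4 gives $\mu\le\kappa^2N(M)$. Since $\mu\ge m/w$ and $\kappa^2/3<1/w$, we obtain
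$$N(M)\le m/3\ \Longrightarrow\ \mu=1. \tag{5}$$

### C. The form represents a unit

**Proposition 5.** We have $\mu=1$. If $m$ is a norm from $F$, then a split prime divides $m$.

*Proof.* *Case 1: $m$ is not a norm.* Some inert prime $p$ has $v_p(m)$ odd. If $p\ge3$, then (4) and (5) apply. There remains the case $F=\mathbb Q(j)$, $p=2$, where $N(M)\le m/2$. We may assume $M\neq R$.

Let $\omega$ generate $M$, and put $\Gamma=(\sqrt{-3})^{-1}R$. By (3), we can write $c_0/\omega=z_1+z_2$, where $z_1\in\Gamma$ and $z_2$ has denominator coprime to 3. Away from 3, the number $-3$ is the square of a unit. So for every $s\ge0$, the coset $\omega(z_1+(-3)^sz_2+R)$ also lies in every $\mathcal V_P$ and avoids 0.

Since $\mu\ge m/7\ge\frac27N(M)$, the point $z_1+(-3)^sz_2$ is at distance at least $\sqrt{2/7}$ from $R$. Such a point is within $1/\sqrt{12}-1/\sqrt{28}<1/8$ of the centre of a lattice triangle, and these centres belong to $\Gamma$. Thus $(-3)^sz_2\in\Gamma+\varepsilon_s$ with $|\varepsilon_s|<1/8$.

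The element $\varepsilon_{s+1}+3\varepsilon_s$ of $\Gamma$ has modulus less than $1/2$, so it is zero. As the $\varepsilon_s$ are bounded, $\varepsilon_0=0$, and so $z_2\in R$. Hence $M=(\sqrt{-3})$ and $c_0\equiv\pm1$, which gives $\mu=1$.

*Case 2: $m=|\xi|^2$.* By (2), $\xi^{-1}J$ is an antilinear involution, and $\xi Q$ takes rational values on its fixed space. So $\xi Q$ comes from a form over $\mathbb Q$. A quaternary form over $\mathbb Q_p$ is isotropic over every quadratic extension. Hence $Q$ is isotropic at all non-split primes.

By Hasse–Minkowski, $Q$ is therefore anisotropic at the two primes $P,\bar P$ above some split $p\ge w$. Lemma 5 gives $k=v_p(m)\ge1$. If $k=1$, then $N(M_p)=1$. If $k\ge3$, then $N(M_p)\le p^2$ by (3). In both cases $N(M)\le m/p$, and (5) applies.

It remains to exclude $k=2$. In that case $\mathcal V_P$ contains $PR_P$ and one square class of units, hence $(p+1)/2$ full residue classes modulo $P$. Call these classes *good*, and do likewise at $\bar P$.

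Let $\omega$ generate the part of $M$ coprime to $p$, so that $|\omega|^2\le m/p^2$. Choose $z\equiv c_0/\omega\pmod R$ with $|z|\le\kappa$. It suffices to find $t\in R$ such that $\omega(z+t)$ is nonzero and good at both $P$ and $\bar P$, and
$$|z+t|^2<p^2/w .$$
Lemma 4 then contradicts $\mu\ge m/w$.

Suppose first that $\omega$ is not a unit, so that $z+t$ is never zero.

- If $p=w$, then $\{0\}\cup R^*$ is a complete residue system modulo both primes. More than half of its elements give a good class at each prime, so some $t$ does so at both. It satisfies $|z+t|^2\le(1+\kappa)^2<w=p^2/w$.
- Otherwise $p\ge13$. Choose a residue system $T_1$ modulo $P$ with $|z+t_1|\le\kappa\sqrt p$, and a residue system $T_2$ modulo $\bar P$ with $|t_2|\le\kappa\sqrt p$. The $p^2$ sums $t=t_1+t_2$ are equidistributed modulo each prime. So $p(p+1)/2$ pairs are good at each prime, and at least $p$ pairs are good at both. They satisfy $|z+t|^2\le4\kappa^2p<p^2/w$.

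Suppose now that $\omega$ is a unit, so that $z=0$.

- If $p>13$, replace the element $0$ of $T_1$ by a generator of $P$. Fewer than $p$ pairs then have sum zero, and all pairs satisfy $|t|^2\le(1+\kappa)^2p<p^2/w$.
- If $p\le13$, the following lists realize all four pairs of quadratic characters at $(P,\bar P)$, with norms less than $p^2/w$. For QAM and $p=5,13$, take $1,\ i,\ 1+i,\ i(1+i)$. For HEX and $p=7$, take $\pm1,\ \pm\sqrt{-3}$. For HEX and $p=13$, take $1,\ 2,\ 2\pm\sqrt{-3}$. ∎

### D. Proof of Theorem 3

We now have $\delta(\mathcal C)=1/m$ with $m\le w$. Each row of $G$ has squared norm $m$, and each diagonal entry is twice a nonzero value of $Q$. So the diagonal entries are twice units, and $m\ge4$. Proposition 5 excludes $m=4$. We may freely permute the $B_k$ and multiply them by units.

If $m=5$, each row has exactly one nonzero off-diagonal entry, which is a unit. So $G$ splits into two $2\times2$ blocks. In a block with first diagonal entry $2a$, rescale the second basis vector so that the off-diagonal entry is $a$. Orthogonality of the rows forces the second diagonal entry to be $-2a$. Thus
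$$Q=a_1\psi(u_1,u_2)+a_2\psi(u_3,u_4),\qquad a_1,a_2\in R^* .$$
The form $\psi$ takes the values $\pm t^2$ for all units $t$. Anisotropy therefore requires that $a_2/a_1$ is not of this form.

*QAM symbols.* Here $m=5$, so $\delta(\mathcal C)=1/5$, and $a_2/a_1=\pm i$. Multiplying $B_3,B_4$ by $i$ if necessary, we obtain a multiple of the form in Example 1. The unitary map sending the basis of $\mathcal G$ to $(B_k)$ thus multiplies the determinant by a constant. By Frobenius' theorem on determinant preservers [23], it is $X\mapsto UXV$ or $X\mapsto UX^TV$. Since the map is unitary, $U$ and $V$ can be chosen unitary. The converse is clear. This proves (a).

*HEX symbols.* Every unit has the form $\pm t^2$, so $m\ne5$. If $m=6$, each row has exactly two nonzero off-diagonal entries, both units, and these entries form a 4-cycle. Normalizing two consecutive edges as above gives
$$Q(u_1,u_2,u_3,0)=a\,(u_1^2-u_2^2+u_3^2+u_1u_2+u_2u_3).$$
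This vanishes at $(j,j,j^2)$, a contradiction. Hence $m=7$. Together with Proposition 2, this proves (b). ∎

## VIII. Conclusion

For two antennas, the best shaped codes are now known for both alphabets. For more antennas, the minimum determinant can be increased without giving up the unitary generator matrix, and the optimal order $1/n$ of the coding gain is reached whenever the prime factors of $n$ are bounded.

We have not determined the optimum for any $n\ge3$, nor improved the $3\times3$ HEX and $4\times4$ QAM codes of [1]. For general $n$, the gap between $n^{-2-o(1)}$ and $1/n$ remains open. Theorem 3 does not cover codes that also transmit the complex conjugates of the symbols.
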